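\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\ap}{\mathbf{a}^{+}}
\newcommand{\am}{\mathbf{a}^{-}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\uu}{\mathbf{u}}
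\newcommand{\ww}{\mathbf{w}}
\newcommand{\ka}{\boldsymbol{\kappa}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bp}{\boldsymbol{\pi}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[ASEP and the tetrahedron equation]
{Multispecies ASEP on a ring, quantum $R$ matrices and the tetrahedron equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the stationary states of the multispecies asymmetric simple exclusion process on a ring from a vertex model that obeys the ice rule and the tetrahedron equation.
The multiline queue weights of Martin (2020) and Corteel--Mandelshtam--Williams (2022) are shown to be the diagonal entries of a product of two corner transfer matrices built from quantum $R$ matrices.
This extends to all values of the parameters $t$ and $q$ the construction by combinatorial $R$ that Kuniba--Maruyama--Okado (2015) found at $t=0$.
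The layers of this product are new matrix product operators.
We derive the Zamolodchikov--Faddeev algebra from the tetrahedron equation, without induction on the number of species, for a class of layers that includes them and also yields the operators of the strange five vertex model.
This answers a question of Kuniba--Okado--Scrimshaw (2025).
We also prove that, for three or more species, the $t=0$ operators cannot be deformed by changing their oscillator weights alone.
\end{abstract}

\maketitle

\section{Introduction}

In the $n$-species asymmetric simple exclusion process ($n$-ASEP), particles of $n$ species move on a ring of $L$ sites with an asymmetry measured by a parameter $t\ge 0$. The case $t=0$ is the totally asymmetric process (TASEP). The stationary state can be described by multiline queues (MLQs)~\cite{FM,Martin,CMW} or by matrix products~\cite{EFM,PEM,CDW}. The matrix product operators are governed by the Zamolodchikov--Faddeev (ZF) algebra. See also~\cite{ANP} for an approach by colored vertex models.

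For TASEP, Kuniba, Maruyama and Okado found an integrable structure behind both descriptions. The MLQ algorithm is a corner transfer matrix (CTM) made of combinatorial $R$'s of $\widehat{sl}_L$~\cite{KMO1}, and the ZF relations of its layers follow from the tetrahedron equation~\cite{KMO2}. For general $t$, Kuniba, Okado and Scrimshaw~\cite{KOS} expressed the MLQ weights as a CTM of a ``strange'' five vertex model. That model has neither the ice rule nor the Yang--Baxter equation, and its ZF relations were proved by induction on $n$. They asked~\cite[Sec.~6]{KOS} whether an approach with the advantages of~\cite{KMO1,KMO2} can interpolate between TASEP and ASEP. The subsequent work that we know of, such as~\cite{AK}, uses the strange model unchanged.

We give such an approach. Let $C$ be the CTM of~\cite{KMO1} with each combinatorial $R$ replaced by a quantum $R$ matrix at a suitable spectral parameter. Let $C_\sigma$ be the part of $C$ whose diagonal boundary encodes the configuration $\sigma$. Both are finite matrices, defined on the space $\mathcal V$ spanned by ball systems. We prove that, for every $t>0$, the stationary probability is
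\begin{equation}\label{main}
\mathbb P(\sigma)=\frac{\tr_{\mathcal V}(C^{-1}C_\sigma)}{\dim\mathcal V}.
\end{equation}
Our results in more detail are as follows.
\begin{itemize}
\item Each diagonal entry of $C^{-1}C_\sigma$ is the total MLQ weight of one ball system. There is a version with the Macdonald parameter $q$ (Theorem~\ref{th:mlq}). This replaces the CTM of~\cite[Prop.~9, Thm.~17]{KOS} by one whose vertices satisfy the ice rule and the Yang--Baxter equation. As $t\to0$ it gives back the construction of~\cite{KMO1}, one ball system at a time.
\item The layers of~\eqref{main} are new matrix product operators (Theorem~\ref{th:mp}). Their block on the subspace over which the trace is taken is polynomial in $t$, and at $t=0$ it is the operator of~\cite{KMO2} (Proposition~\ref{pr:block}).
\item The tetrahedron equation implies the ZF algebra for a large class of layers, for all $n$ at once (Theorem~\ref{th:zf}). The class contains the layers of~\eqref{main}. The operators of~\cite{KOS}, which are polynomial in $t$, form a quotient of another member (Theorem~\ref{th:strange}). Thus the method covers a family of operators that passes smoothly through TASEP.
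\item At $t=0$ the factor $C^{-1}$ amounts to a free boundary. If that free boundary is kept, then no oscillator weights satisfying the ice rule give the ZF algebra for $n\ge3$ and $t\ne0,1$ (Proposition~\ref{pr:nogo}).
\end{itemize}

The local weights, the tetrahedron equation and the trace formula for the $R$ matrix are due to Bazhanov and Sergeev~\cite{BS}; see also~\cite{KMO2,K22}. We include short proofs of the properties that we use, in order to fix conventions. Garbali and Gunna~\cite{GG} obtained symmetric Macdonald functions from $R$ matrices on a lattice of closed lines, with one line for each box of a Young diagram. Corollary~\ref{co:mac} should be regarded as a relative of their formula, with one line for each column.

The paper is organized as follows. Section~\ref{sec:asep} recalls the process and the MLQ weights. Section~\ref{sec:R} expresses these weights by quantum $R$ matrices. Section~\ref{sec:mp} introduces the matrix product operators and compares them with those for TASEP. Section~\ref{sec:zf} proves the ZF relations. Section~\ref{sec:cr} states what remains open.

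\section{Multispecies ASEP and multiline queues}\label{sec:asep}

\subsection{Stationary states and the ZF algebra}
A configuration is a word $\sigma\in\{0,\ldots,n\}^L$, read cyclically. An adjacent pair $(\alpha,\beta)$ turns into $(\beta,\alpha)$ at rate $1$ if $\alpha>\beta$ and at rate $t$ if $\alpha<\beta$. Let $\Sigma(\mm)$ be the set of configurations in which each $\alpha$ occurs $m_\alpha$ times. It carries a unique stationary distribution $\mathbb P$. We call $\mm$ \emph{basic} if all $m_\alpha\ge1$. Other sectors reduce to basic ones by relabeling the species.

The ZF algebra consists of the relations $[X_\alpha(x),X_\alpha(y)]=0$ and, for $\alpha<\beta$,
\begin{equation}\label{zf}
\begin{aligned}
(x-ty)X_\alpha(y)X_\beta(x)&=(1-t)x\,X_\alpha(x)X_\beta(y)+(x-y)X_\beta(x)X_\alpha(y),\\
(x-ty)X_\beta(y)X_\alpha(x)&=(1-t)y\,X_\beta(x)X_\alpha(y)+t(x-y)X_\alpha(x)X_\beta(y).
\end{aligned}
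\end{equation}
It gives the following standard criterion~\cite[Sec.~2.3]{KOS}. Suppose that a linear form $\tau$ makes $F_\sigma(x)=\tau(X_{\sigma_1}(x_1)\cdots X_{\sigma_L}(x_L))$ invariant under simultaneous rotation of $\sigma$ and $x$. Then $F_\sigma(1,\ldots,1)$ is a constant multiple of $\mathbb P(\sigma)$ on $\Sigma(\mm)$.

We write $t=v^2$ and assume $0<v<1$ unless stated otherwise. The Fock space $F=\bigoplus_{d\ge0}\C\ket d$ carries the operators
\[
\hh\ket d=d\ket d,\qquad \kk=v^{\hh},\qquad \ap\ket d=\ket{d+1},\qquad \am\ket d=(1-t^d)\ket{d-1}.
\]
Bra vectors denote dual bases. The operator called $\kk$ in~\cite{KOS} is our $\kk^2$.

\subsection{Multiline queues}
Let $B_l$ be the set of vectors in $\{0,1\}^L$ with $l$ ones. We identify them with sets of sites occupied by balls. Put
\[
l_r=m_r+\cdots+m_n,\qquad l_{n+1}=0,\qquad \nu(\ii,\jj)=\sum_{s<s'}i_sj_{s'}.
\]
For $\sigma\in\Sigma(\mm)$, let $\bg_c\in B_{m_c}$ be the set of sites with $\sigma_s=c$, and let $\bp_r=\bg_r+\cdots+\bg_n\in B_{l_r}$.

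A \emph{ball system} is a tuple $\bb=(\bb_1,\ldots,\bb_n)$ of rows $\bb_r\in B_{l_r}$. It is colored in rounds $c=n,\ldots,1$. In round $c$ the uncolored balls of Row $c$ receive color $c$. Then, for $r=c-1,\ldots,1$, the balls of color $c$ in Row $r+1$ are taken from left to right, and each passes its color to an uncolored ball of Row $r$. If there is such a ball at the same site, it is chosen, with weight $1$. Otherwise, list the $f$ uncolored balls of Row $r$ in the order met when moving cyclically to the left. The $j$th may be chosen, with weight
\[
\frac{(1-t)\,t^{j-1}q^{(c-r)\epsilon}}{1-q^{c-r}t^{f}},
\]
where $\epsilon=1$ if the move wraps around the ring and $\epsilon=0$ otherwise. Let $\wt(\bb,\sigma)$ be the sum, over all sequences of choices that color Row $1$ as $\sigma$, of the product of these weights.

Martin~\cite{Martin} proved that, for $q=1$ and $0\le t<1$, the average of $\wt(\bb,\sigma)$ over $\bb$ is $\mathbb P(\sigma)$. Corteel, Mandelshtam and Williams~\cite{CMW} proved that $\sum_{\bb,\sigma}x^{\bb_1+\cdots+\bb_n}\wt(\bb,\sigma)$ is the Macdonald polynomial $P_\lambda(x_1,\ldots,x_L;q,t)$, where $\lambda$ has columns of lengths $l_1,\ldots,l_n$.

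A \emph{coloring} of $\bb$ of type $\sigma$ is a family of decompositions $\bb_r=\sum_{c\ge r}\uu_{r,c}$ with $\uu_{r,c}\in B_{m_c}$ and $\uu_{1,c}=\bg_c$. We write $\uu_{r,<c}$, $\uu_{r,\le c}$ and $\uu_{r,>c}$ for partial sums. A coloring is \emph{admissible} if $\uu_{r,c}$ and $\uu_{r+1,c'}$ are disjoint whenever $c<c'$. For an admissible coloring, $r<c$ and a site $s$, set
\begin{equation}\label{S}
S^{rc}_s=\begin{cases}
\kk^2 & s\in\uu_{r,<c},\\
\ap & s\in\uu_{r+1,c}\setminus\uu_{r,c},\\
\am & s\in\uu_{r,c}\setminus\uu_{r+1,c},\\
1&\text{otherwise}.
\end{cases}
\end{equation}
These are the weights of the strange five vertex model. By~\cite[Sec.~3.5, Thm.~13]{KOS},\footnote{That theorem assumes $l_r>l_c$. The case $l_r=l_c$ follows by adding, at the left end, a site with one ball in Row $r$ that stays uncolored. On both sides of the theorem this replaces $q^{c-r}$ by $q^{c-r}t$.}
\begin{equation}\label{kos}
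\wt(\bb,\sigma)=\sum_{\substack{\text{admissible colorings}\\ \text{of $\bb$ of type $\sigma$}}}\ \prod_{r<c}\,(1-q^{c-r}t^{l_r-l_c})\tr_F\bigl(q^{(c-r)\hh}S_1^{rc}\cdots S_L^{rc}\bigr).
\end{equation}

\section{Multiline queues from quantum $R$ matrices}\label{sec:R}

\subsection{Six vertex model}
Let $g=(g_{ij})$ be a $2\times2$ matrix over an algebra. Define $\LL(g)$ on $\C^2\otimes\C^2$ to fix $\ket{00}$ and $\ket{11}$, and to act by $e_j\mapsto\sum_ig_{ij}e_i$ on $e_1=\ket{10}$ and $e_2=\ket{01}$. It conserves the number of balls, which is the ice rule.

Let $g\otimes g$ have the entries $g_{ij}g_{i'j'}$, multiplied in this order. We call $g$ a \emph{quantum matrix} if
\begin{equation}\label{qm}
(g\otimes g)\,\omega=\omega,\qquad \omega^T(g\otimes g)=\omega^T,\qquad\text{where }\omega=e_1\otimes e_2-v\,e_2\otimes e_1 .
\end{equation}
These are the usual relations of quantum $SL_2$. They are preserved by $g\mapsto g^T$. One checks directly that
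\[
g_F=\begin{pmatrix}\am&-v\kk\\ \kk&\ap\end{pmatrix},\qquad
g_W=\begin{pmatrix}\ww^{-1}&0\\ \ka&\ww\end{pmatrix}
\]
are quantum matrices. Here $\ww\ket d=\ket{d+1}$ and $\ka\ket d=v^d\ket d$ act on $W=\bigoplus_{d\in\Z}\C\ket d$.

\subsection{The $R$ matrix}
Let $V=(\C^2)^{\otimes L}=\bigoplus_lV_l$, where $V_l$ has basis $B_l$. Let $\LL_s$ be $\LL(g_F)$ acting on site $s$ of the two factors of $V\otimes V$. For $m\ge l$ define
\[
R(z)=(1-zv^{m-l})\tr_F\bigl(z^{\hh}\LL_1\cdots\LL_L\bigr)\colon\ V_m\otimes V_l\to V_l\otimes V_m,
\qquad \bar R(z)=R(z)^T.
\]
Thus $\bar R$ is given by the same trace with $g_F^T$ in place of $g_F$.

Consider a transition $\ket{\jj,\ii}\to\ket{\aaa,\bb}$ with $\aaa+\bb=\ii+\jj$. The operator at site $s$ is $\kk$ if $j_s-a_s=1$, and $-v\kk$ if $j_s-a_s=-1$. In the remaining cases it is $\ap$, $1$ or $\am$ according as $i_s-a_s=1$, $0$ or $-1$. So site $s$ always changes $\hh$ by $i_s-a_s$, and the trace forces $\aaa\in B_l$. In particular,
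\begin{equation}\label{nest}
R(z)\ket{\jj,\ii}=\ket{\ii,\jj},\qquad \bar R(z)\ket{\ii,\jj}=\ket{\jj,\ii}\qquad\text{if }\ii\subset\jj .
\end{equation}

\begin{lemma}\label{le:sp}
The entries of $R(z)$ are linear combinations of $(1-zv^{m-l})/(1-zv^{m-l+2j})$, $j\ge0$, with coefficients in $\Z[v^{\pm1}]$. Moreover,
\[
\bra{\aaa,\bb}R(v^{l-m})\ket{\jj,\ii}=
\begin{cases}v^{\nu(\cc,\ii)-\nu(\cc,\aaa)}&\text{if }\jj-\aaa=\bb-\ii=\cc\in B_{m-l},\\ 0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Suppose that $e$ sites have $j_s-a_s=-1$. Then $m-l+e$ sites have $j_s-a_s=1$. The diagonal element at $\ket d$ of the product of the site operators is $v^{(m-l+2e)d}p(t^d)$ for a polynomial $p$. Summing over $d$ proves the first claim. At $z=v^{l-m}$ only the term $p(0)$ with $e=0$ survives. It is found by replacing $\aaa^\pm$ by $\ww^{\pm1}$ and starting from $d=0$. The operator $\kk$ at a site $s\in\cc$ then has the value $v^{\sum_{s'>s}(i_{s'}-a_{s'})}$.
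\end{proof}

Define $\mu\colon V_a\otimes V_b\to V_{a+b}$ by $\mu\ket{\cc,\ii}=v^{\nu(\cc,\ii)}\ket{\cc+\ii}$ if $\cc$ and $\ii$ are disjoint, and by $0$ otherwise. A subscript $i$ on $R$, $\bar R$ or $\mu$ means that it acts on the tensor factors $i$ and $i+1$.

\begin{lemma}[Inversion, Yang--Baxter and fusion relations]\label{le:R}
We have
\begin{align}
\bar R(z^{-1})R(z)&=1,\label{inv}\\
\bar R_1(y)\bar R_2(xy)\bar R_1(x)&=\bar R_2(x)\bar R_1(xy)\bar R_2(y)&&\text{on }V_a\otimes V_b\otimes V_m,\quad a\le b\le m,\label{ybe}\\
\bar R(z)\,\mu_1&=\mu_2\,\bar R_1(zv^{-b})\bar R_2(zv^{a})&&\text{on }V_a\otimes V_b\otimes V_m,\quad a+b\le m.\label{fus}
\end{align}
\end{lemma}

\begin{proof}
The identities are rational, so we may take all parameters generic. For $1\le s<L$, let $\mathsf e_s$ act on $V$ by moving a ball from site $s+1$ to site $s$, and let $\mathsf f_s$ move it back. Each gives $0$ if the move is impossible. Let $\mathsf K_s\ket\ii=(-v)^{i_{s+1}-i_s}\ket\ii$. On tensor products use the coproduct
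\[
\mathsf e_s\otimes1+\mathsf K_s\otimes\mathsf e_s,\qquad \mathsf f_s\otimes\mathsf K_s^{-1}+1\otimes\mathsf f_s,\qquad \mathsf K_s\otimes\mathsf K_s .
\]
Let $V_l(\zeta)$ be $V_l$ equipped also with the rotation $\rho\ket\ii=\zeta^{i_L}\ket{i_L,i_1,\ldots,i_{L-1}}$, which acts factorwise on tensor products. Conjugating $\mathsf e_1,\mathsf f_1,\mathsf K_1$ by $\rho$ gives the affine generators. So $V_l(\zeta)$ is a fundamental or trivial evaluation module of $U'_{-1/v}(\widehat{sl}_L)$. A tensor product of such modules with generic parameters is irreducible~\cite{AkK}. We use the word intertwiner for a map that commutes with all $\mathsf e_s,\mathsf f_s,\mathsf K_s$ and with $\rho$.

Look at the sites $s,s+1$ of $V\otimes V$. If they hold one or three balls in total, then $\mathsf e_s$ and $\mathsf f_s$ either give $0$ or exchange the contents of the two sites. If one site holds two balls and the other none, they give $0$ or $\omega$. If each site holds one ball, they act through a multiple of $\omega^T$. By~\eqref{qm} they therefore commute with $\LL_s\LL_{s+1}$, for $g_F$ and for $g_F^T$.

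By cyclicity of the trace, $\bra{\aaa,\bb}R(z)\ket{\jj,\ii}$ is $z^{a_L-i_L}$ times the element between the rotated states. The same holds for $\bar R$. Hence $R(\zeta_1/\zeta_2)$ and $\bar R(\zeta_1/\zeta_2)$ are intertwiners from $V(\zeta_1)\otimes V(\zeta_2)$ to $V(\zeta_2)\otimes V(\zeta_1)$, on the components where they are defined.

The map $\mu^T$ sends two balls at $s,s+1$ to a multiple of $v\,e_1\otimes e_2+e_2\otimes e_1$, which $\omega^T$ annihilates. Also, rotation adds $c_Lb-i_La$ to $\nu(\cc,\ii)$. Hence $\mu^T\colon V_{a+b}(\zeta)\to V_a(\zeta v^{b})\otimes V_b(\zeta v^{-a})$ is an intertwiner.

In~\eqref{inv}, in~\eqref{ybe} and in the transpose of~\eqref{fus}, the two sides are thus intertwiners from one irreducible module to a common target. By~\eqref{nest} they agree on a tuple of nested sets, so they are equal.
\end{proof}

\subsection{Corner transfer matrices}
Let $\mathcal V=V_{l_1}\otimes\cdots\otimes V_{l_n}$, so that the ball systems form a basis of $\mathcal V$. For $r<c$ put $z_{r,c}=q^{c-r}v^{l_r-l_c}$, and set
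\[
A_c=R_1(q/z_{c-1,c})R_2(q/z_{c-2,c})\cdots R_{c-1}(q/z_{1,c}),\qquad
\bar A_c=\bar R_{c-1}(z_{1,c})\cdots\bar R_1(z_{c-1,c}).
\]
Let $\Pi_r$ project the first tensor factor onto the basis vector $\ket{\bp_r}$. Define
\begin{equation}\label{ctm}
C=A_n\cdots A_2,\qquad C_\sigma=\Pi_nA_n\cdots\Pi_2A_2\Pi_1,\qquad \bar C=\bar A_2\cdots\bar A_n .
\end{equation}
For $n=3$ the operator $\bar CC_\sigma$ looks as follows, with the first tensor factor at the bottom:
\[
\begin{tikzpicture}[xscale=1,yscale=.6,>=latex,rounded corners]
\draw[->] (0,1) node[left]{$V_{l_1}$} --(.7,1)--(1.3,2)--(1.7,2)--(2.3,3)--(5.7,3)--(6.3,2)--(6.7,2)--(7.3,1)--(8,1);
\draw[->] (0,2) node[left]{$V_{l_2}$} --(.7,2)--(1.3,1)--(2.7,1)--(3.3,2)--(4.7,2)--(5.3,1)--(6.7,1)--(7.3,2)--(8,2);
\draw[->] (0,3) node[left]{$V_{l_3}$} --(1.7,3)--(2.3,2)--(2.7,2)--(3.3,1)--(4.7,1)--(5.3,2)--(5.7,2)--(6.3,3)--(8,3);
\foreach \x/\r in {.3/1,2/2,3.7/3} {\node at (\x,1) {$\bullet$}; \node[below] at (\x,.9) {$\bp_{\r}$};}
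\draw[dotted] (4.1,.3)--(4.1,3.8);
\node at (2,3.6) {$C_\sigma$}; \node at (6,3.6) {$\bar C$};
\end{tikzpicture}
\]
In each of the two triangles, the lines $r<c$ cross once, at a vertex that we call $(r,c)$. The left triangle, together with the states $\bp_r$ fixed along its diagonal, is the diagram of~\cite{KMO1}.

The vertices $(r,r+1)$ of $C$ carry the special value of Lemma~\ref{le:sp}. The state of the first factor can therefore only shrink, and $C=\sum_{\sigma\in\Sigma(\mm)}C_\sigma$. At $q=1$ we have $\bar C=C^{-1}$ by~\eqref{inv}.

\begin{theorem}[Quantum $R$ matrix form of the MLQ construction]\label{th:mlq}
For every sector $\mm$, every $\sigma\in\Sigma(\mm)$ and every ball system $\bb$,
\[
\bra\bb\,\bar C\,C_\sigma\ket\bb=\wt(\bb,\sigma).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: removing the projectors.}
By Lemma~\ref{le:sp}, the operator $\Pi_{r+1}R_1(q/z_{r,r+1})\Pi_r$ sends $\ket{\bp_r,\ii}$ to $v^{-\nu(\bg_r,\bp_{r+1})}\ket{\bp_{r+1}}\otimes\mu\ket{\bg_r,\ii}$. Discard the first tensor factor and append the one-dimensional factor $V_{l_{n+1}}=V_0$. With $J_r\xi=\ket{\bg_r}\otimes\xi$ and $I=\sum_r\nu(\bg_r,\bp_{r+1})$, we obtain
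\begin{gather*}
C_\sigma\ket\bb=\delta_{\bb_1,\bp_1}\,v^{-I}\,G_n\cdots G_1\ket{\bb_2,\ldots,\bb_{n+1}},\qquad \bb_{n+1}=\mathbf 0,\\
G_r=\mu_1J_r\,R_1(q/z_{r-1,r+1})\cdots R_{r-1}(q/z_{1,r+1}).
\end{gather*}
The last operator $G_n$ merely deletes $V_0$ and puts $\ket{\bp_n}$ in front.

\emph{Step 2: cancelling the $R$ matrices in $G_r$.}
Put $z'_{p,r}=z_{p,r}v^{-l_{r+1}}$ and note that $z_{p,r}v^{m_r}=z_{p,r+1}/q$. Repeated use of~\eqref{fus} with $(a,b)=(m_r,l_{r+1})$ gives
\[
\bar A_r\mu_1=\mu_r\,\bigl[\bar R_{r-1}(z'_{1,r})\cdots\bar R_1(z'_{r-1,r})\bigr]\bigl[\bar R_r(z_{1,r+1}/q)\cdots\bar R_2(z_{r-1,r+1}/q)\bigr].
\]
In $\bar A_rG_r$ the second bracket cancels the $R$ matrices of $G_r$, by~\eqref{inv}. Let $\bar C_r=\bar A_2\cdots\bar A_r$, with $\bar C_0=\bar C_1=1$. Moving $\bar C_{r-1}$ through the first bracket by~\eqref{ybe}, we get
\[
\bar C_rG_r=O_r\bar C_{r-1},\qquad O_r=\mu_r\,\bar R_{r-1}(z'_{r-1,r})\cdots\bar R_1(z'_{1,r})\,J_r .
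\]
Hence $\bar CG_n\cdots G_1=O_n\cdots O_1$. After transposition,
\begin{equation}\label{O}
\bra\bb\bar CC_\sigma\ket\bb=\delta_{\bb_1,\bp_1}\,v^{-I}\bra{\bb_2,\ldots,\bb_{n+1}}O_1^T\cdots O_n^T\ket{\bb_1,\ldots,\bb_n}.
\end{equation}

\emph{Step 3: the intermediate states.}
The operator $O_c^T$ first splits the $c$th factor into two pieces. The second piece is never touched again, so it must be $\bb_{c+1}$. Call the first piece $\uu_{c,c}$. The splitting has weight $v^{\nu(\uu_{c,c},\bb_{c+1})}$. The first piece then crosses the factors $r=c-1,\ldots,1$ by $R(z'_{r,c})$. Let $\uu_{r,c}$ be its state after crossing factor $r$, so that $\uu_{1,c}=\bg_c$.

The ice rule along factor $r$ reads
\[
\bb_r+\sum_{c>r}(\uu_{r+1,c}-\uu_{r,c})=\uu_{r,r}+\bb_{r+1}.
\]
By descending induction on $r$, these equations are equivalent to $\bb_r=\sum_{c\ge r}\uu_{r,c}$ for all $r$. In particular they imply $\bb_1=\bp_1$. The successive states of factor $r$ are then $\uu_{r,\le c}+\uu_{r+1,>c}$ for $c=n,\ldots,r$. They all lie in $\{0,1\}^L$ exactly when the coloring $(\uu_{r,c})$ is admissible. So~\eqref{O} and~\eqref{kos} are sums over the same set.

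\emph{Step 4: the weights.}
Fix an admissible coloring. In the trace defining $R(z'_{r,c})$, the site operator is $\kk$ on $\uu_{r,<c}$ and on $\uu_{r+1,>c}$. On these two sets $S^{rc}_s$ is $\kk^2$ and $1$ respectively. At all other sites the two operators agree. The sets have sizes $l_r-l_c$ and $l_{c+1}$, and $z'_{r,c}=q^{c-r}v^{l_r-l_c-l_{c+1}}$. Moreover $1-z'_{r,c}v^{l_r-m_c}=1-q^{c-r}t^{l_r-l_c}$. It follows that the element of $R(z'_{r,c})$ is the factor $(r,c)$ of~\eqref{kos} times $v^{\varepsilon_{r,c}}$, where
\[
\varepsilon_{r,c}=\nu(\uu_{r+1,>c}-\uu_{r,<c},\ \uu_{r+1,c}-\uu_{r,c}).
\]
Put $I_r=\sum_{c<c'}\nu(\uu_{r,c},\uu_{r,c'})$ and $N_r=\sum_{r<c<c'}m_cm_{c'}$. For disjoint sets, $\nu(\ii,\jj)+\nu(\jj,\ii)$ is the product of their sizes. Therefore, with all sums over $c>r$,
\begin{gather*}
\sum\nu(\uu_{r,<c},\uu_{r,c})=I_r,\qquad \sum\nu(\uu_{r+1,>c},\uu_{r+1,c})=N_r-I_{r+1},\\
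\sum\bigl(\nu(\uu_{r+1,>c},\uu_{r,c})+\nu(\uu_{r,<c},\uu_{r+1,c})\bigr)=N_r+\nu(\uu_{r,r},\bb_{r+1}).
\end{gather*}
Thus $\nu(\uu_{r,r},\bb_{r+1})+\sum_{c>r}\varepsilon_{r,c}=I_r-I_{r+1}$. Since $I_1=I$ and $I_n=0$, all the extra powers of $v$ in~\eqref{O} cancel.
\end{proof}

\begin{corollary}\label{co:stat}
Let $q=1$ and let $\mm$ be basic. Then~\eqref{main} holds for every $t>0$.
\end{corollary}

\begin{proof}
For $0<t<1$, combine Theorem~\ref{th:mlq} with~\cite{Martin}. By Lemma~\ref{le:sp}, the entries of $C_\sigma$ are Laurent polynomials in $v$. Those of $\bar C$ involve, in addition, only ratios $(1-t^k)/(1-t^{k+j})$ with $k\ge1$ and $j\ge0$. All are regular for $v>0$. The identity $\bar CC=1$ and the stationarity equations are rational in $v$, so they persist for all $v>0$.
\end{proof}

\begin{remark}\label{re:lim}
For $q=1$, each entry $\bra\bb C^{-1}C_\sigma\ket\bb=\wt(\bb,\sigma)$ is a rational function of $t$ that is regular at $t=0$. Its value there is $1$ if the Ferrari--Martin algorithm sends $\bb$ to $\sigma$, and $0$ otherwise. By~\cite{KMO1}, this is the same expression with every $R$ replaced by the combinatorial $R$. In that case $C$ is a permutation matrix, so $\tr(C^{-1}C_\sigma)$ is simply the sum of all entries of $C_\sigma$. This is how the second triangle turns into a free boundary for TASEP.
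\end{remark}

Summing Theorem~\ref{th:mlq} over $\sigma$ and using~\cite{CMW} gives a trace formula for every partition.

\begin{corollary}\label{co:mac}
Let $\lambda$ have columns of lengths $L\ge l_1\ge\cdots\ge l_n$, and let $D(x)\ket\bb=x^{\bb_1+\cdots+\bb_n}\ket\bb$. Then
\[
P_\lambda(x_1,\ldots,x_L;q,t)=\tr_{\mathcal V}\bigl(D(x)\,\bar C\,C\bigr).
\]
\end{corollary}

\begin{example}
For $\lambda=(3)$ we have $C=R_2(q^{-1})$, and $\bar CC=\bar R_2(q)\bar R_1(q^2)$ by Lemma~\ref{le:R}. The two diagonal entries of $\bar R(z)$ for balls at two distinct sites are $(1-t)/(1-tz)$ and $(1-t)z/(1-tz)$. The coefficient of $x_1x_2x_3$ in the trace is therefore
\[
\frac{(1-t)^2(1+2q+2q^2+q^3)}{(1-qt)(1-q^2t)},
\]
which is its known value in $P_{(3)}$.
\end{example}

\section{Matrix product operators}\label{sec:mp}

In this section $q=1$ and $N=n(n-1)/2$.

\subsection{The doubled triangle}
Consider~\eqref{ctm} at a single site, so that $\mathcal V$ becomes $(\C^2)^{\otimes n}$. Let $\mathcal C_\alpha$ be obtained from $C_\sigma$ by replacing each $R$ with $\LL(g_W)$, and $\Pi_r$ with the projection of the first factor onto $\ket1$ if $r\le\alpha$ and onto $\ket0$ if $r>\alpha$. Let $\bar{\mathcal C}$ be obtained from $\bar C$ by replacing each $\bar R$ with $\LL(g_F^T)$. Every vertex has its own copy of $W$ or $F$. With $\nn$ the number of balls, define
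\begin{equation}\label{X}
X_\alpha(z)=\tr_{(\C^2)^{\otimes n}}\bigl(z^{\nn}\,\bar{\mathcal C}\,\mathcal C_\alpha\bigr)\qquad(0\le\alpha\le n).
\end{equation}
This acts on $W^{\otimes N}\otimes F^{\otimes N}$. We write the basis vectors as $\ket{\dd',\dd}$, where both arrays are indexed by the vertices $(r,c)$.

\begin{theorem}[Matrix product formula]\label{th:mp}
For $\mm$ basic and $\sigma\in\Sigma(\mm)$,
\[
\tr_{\mathcal V}\bigl(D(x)C^{-1}C_\sigma\bigr)=\prod_{r<c}(1-t^{l_r-l_c})\sum_{\dd\in\Z_{\ge0}^N}\bra{\dd,\dd}X_{\sigma_1}(x_1)\cdots X_{\sigma_L}(x_L)\ket{\dd,\dd}.
\]
\end{theorem}

\begin{proof}
Expand the right side over the edge states of the $L$ layers. A term contributes only if the total shift at every vertex is zero. The number of balls along each line is then constant, and the projections fix it to be $l_r$ on line $r$. So the terms correspond to the intermediate states on the left side.

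By Lemma~\ref{le:sp}, the vertex $(r,c)$ of the first triangle contributes $v^{(l_r-l_c)d_{r,c}}$ times the corresponding element of $R(v^{l_c-l_r})$. Combine this power of $v$ with the contribution of the vertex $(r,c)$ of the second triangle, and sum over $d_{r,c}\ge0$. The result is the element of $\bar R(v^{l_r-l_c})$ divided by $1-t^{l_r-l_c}$.
\end{proof}

\subsection{Comparison with the operators for TASEP}
Now put an arbitrary matrix $g^{(r,c)}$ at each vertex of $\mathcal C_\alpha$, in place of $g_W$. Its entries are taken from a $\C$-algebra attached to that vertex, and we work in the tensor product of these algebras. Sum freely over the boundary:
\[
X^\triangle_\alpha(z)=\sum_{\ii,\jj\in\{0,1\}^n}\bra\jj\,\mathcal C_\alpha z^{\nn}\ket\ii .
\]
The five vertex model discussed in~\cite[Rem.~11]{KOS} is
\[
\tilde g=\begin{pmatrix}\am&0\\ \kk^2&\ap\end{pmatrix}.
\]
With $\tilde g$ at every vertex and $t=0$, the $X_\alpha^\triangle(z)$ are the TASEP operators of~\cite{KMO1,KMO2}.

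\begin{proposition}\label{pr:block}
With $\tilde g$ at every vertex of $X_\alpha^\triangle$, we have
\[
\bra{\dd',\dd'}X_\alpha(z)\ket{\dd,\dd}=\bra{\dd'}X^\triangle_\alpha(z)\ket\dd\qquad(\dd,\dd'\in\Z_{\ge0}^N).
\]
\end{proposition}

\begin{proof}
The transition $\ket{ji}\to\ket{ab}$ in the first triangle and its mirror image $\ket{ab}\to\ket{ji}$ in the second both shift the occupation number by $i-a$. So $(a,b)$ and the shift determine $(j,i)$. On the left side, the two copies of each vertex have equal shifts. Working outwards from the middle, we find that the two triangles carry mirror configurations. The products of corresponding weights are $1$, $\ww^{\pm1}\otimes\aaa^\pm$, $\ka\otimes\kk$ and $0$. On the vectors $\ket{d,d}$ they act as $1$, $\aaa^\pm$, $\kk^2$ and $0$.
\end{proof}

For $n=2$ this block is a representation by itself, namely $X_0=1+z\ap$, $X_1=z\kk^2$, $X_2=z\am+z^2$. For larger $n$ one triangle is not enough, whatever the oscillators are.

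\begin{proposition}[Obstruction for a single triangle]\label{pr:nogo}
Let $n\ge2$ and $t\ne0,1$. Suppose that the $X^\triangle_\alpha(z)$ satisfy~\eqref{zf} for some matrices $g^{(r,c)}$. Then $g^{(r,r+1)}_{22}$ is invertible for all but at most one $r$. In particular, for $n\ge3$ these weights cannot all be creation operators on Fock spaces.
\end{proposition}

\begin{proof}
In $X_0^\triangle$ the first factor is always empty, and in $X_n^\triangle$ it is always occupied. The terms of extreme degree come from the configurations in which the other factors are all empty or all occupied. Hence
\[
X_0^\triangle=1+\cdots+z^{n-1}B^+,\qquad X_n^\triangle=zB^-+\cdots+z^n,
\]
with $B^+=\bigotimes_rg_{22}^{(r,r+1)}$ and $B^-=\bigotimes_rg_{11}^{(r,r+1)}$. The coefficient of $xy^n$ in the first relation of~\eqref{zf} gives $B^-B^+-tB^+B^-=1-t$. That is,
\[
\bigotimes\nolimits_rP_r-t\bigotimes\nolimits_rQ_r=1-t,
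\]
where $P_r=g_{11}g_{22}$ and $Q_r=g_{22}g_{11}$ at the vertex $(r,r+1)$. No $P_r$ or $Q_r$ vanishes. Otherwise one of $B^\mp B^\pm$ would be zero, and the other a nonzero scalar with square zero.

Suppose that $g_{22}^{(s,s+1)}$ is not invertible. Then $P_s$ and $Q_s$ are not both scalars. Apply to the $s$th factor a linear form that kills $1$ but not both of $P_s$ and $Q_s$. This shows that $\bigotimes_{r\ne s}P_r$ and $\bigotimes_{r\ne s}Q_r$ are proportional. The relation then equates a pure tensor with a nonzero scalar. So $P_r$ and $Q_r$ are nonzero scalars for all $r\ne s$, and the corresponding $g_{22}$ are invertible.
\end{proof}

\section{The Zamolodchikov--Faddeev algebra from the tetrahedron equation}\label{sec:zf}

\subsection{The tetrahedron equation}
Take an auxiliary copy of $F$, put $\tilde\kk=(-v)^{\hh}$ on it, and let
\[
g_M=\begin{pmatrix}\ap&\tilde\kk\\ v\tilde\kk&\am\end{pmatrix},\qquad\text{so that}\qquad
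g_M^{-1}=\begin{pmatrix}\am&v\tilde\kk\\ \tilde\kk&\ap\end{pmatrix}.
\]
A direct check shows that $g_M$ satisfies~\eqref{qm} with $\omega$ replaced by $\omega'=v\,e_1\otimes e_2+e_2\otimes e_1$.

Consider copies of $\C^2$ labeled by a line $i$ and a site $s\in\{1,2\}$. Let $\MM_i$ be $\LL(g_M)$ acting on the two sites of line $i$. For a quantum matrix $g$, let $\LL_s$ be $\LL(g)$ acting on lines $1,2$ at site $s$. The entries of $g$ commute with those of $g_M$.

\begin{lemma}[Tetrahedron equation, cf.~\cite{BS,KMO2}]\label{le:te}
We have $\MM_1\MM_2\,\LL_1\LL_2=\LL_1\LL_2\,\MM_1\MM_2$.
\end{lemma}

\begin{proof}
With zero or four balls both products are the identity. A state with one or three balls is specified by the line and the site of the single ball or hole. Here $\LL_1\LL_2$ acts only on the line index and $\MM_1\MM_2$ only on the site index, so they commute.

The space with two balls is $U\oplus U'$. Here $U$ is spanned by $\omega$ and the two states with a full site, and $U'$ is spanned by $\omega'$ and the two states with a full line. Since $\omega^T\omega'=0$, the relations~\eqref{qm} say that $\LL_1\LL_2$ is the identity on $U$ and preserves $U'$. Likewise $\MM_1\MM_2$ is the identity on $U'$ and preserves $U$. Again they commute.
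\end{proof}

\subsection{Proof of the ZF relations}

\begin{definition}
A \emph{layer} is an endomorphism $\GG$ of a tensor power of $\C^2$, written as a product of \emph{steps}. A step applies $\LL(g)$ to two adjacent factors for a quantum matrix $g$, or inserts a factor $\ket0$, or removes a factor by applying $\bra0$. The entries of the matrices in different steps commute with each other.

A \emph{marking} is a choice of $n$ successive instants in this product with the following property. Between the $r$th mark and the next, the first factor stays first and takes part in exactly one step, which is $\LL(g)$ with $g_{12}=0$.

Let $\GG_\alpha$ be obtained by projecting the first factor, at the $r$th mark, onto $\ket1$ if $r\le\alpha$ and onto $\ket0$ if $r>\alpha$. The \emph{operators} of the marked layer are $X_\alpha(z)=\tr(z^{\nn}\GG_\alpha)$ for $0\le\alpha\le n$.
\end{definition}

The operators~\eqref{X} are of this kind. We first treat a single mark.

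\begin{lemma}\label{le:one}
Let $\GG$ be a layer on $(\C^2)^{\otimes k}$, and let $p_i$ project the first factor onto $\ket i$. Then the operators $Y_i(z)=\tr(z^{\nn}\GG p_i)$, $i=0,1$, satisfy the ZF algebra for $n=1$.
\end{lemma}

\begin{proof}
Let $\mathcal H=\GG^{(1)}\GG^{(2)}$ be the product of two copies of $\GG$, placed at sites $1$ and $2$. Since different steps have commuting entries, $\mathcal H$ is the product of the doubled steps. The product of all $\MM_i$ passes through each doubled step. For a vertex this is Lemma~\ref{le:te}. For an insertion or removal it holds because $\MM_i$ is the identity on an empty line. With $\MM'=\MM_2\cdots\MM_k$ we obtain
\begin{equation}\label{conj}
\MM'\mathcal H\MM'^{-1}=\MM_1^{-1}\mathcal H\MM_1 .
\end{equation}

Let $E(x,y)$ act on lines $2,\ldots,k$, giving a factor $x$ to each ball at site $1$ and $y$ to each ball at site $2$. Let $\Psi(x,y)$ be the trace of $E(x,y)\mathcal H$ over these lines. Since $\GG$ conserves the number of balls, $\Psi$ is diagonal on line $1$, with entries
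\[
\Psi_{ij}(x,y)=x^{-i}y^{-j}\,Y_i(x)Y_j(y).
\]
Put $\zeta=y/x$ and assume $|\zeta|<1$. The form of $g_M$ shows that
\[
\zeta^{\hh}E(x,y)\MM'=\MM'\zeta^{\hh}E(y,x).
\]
Multiply~\eqref{conj} by $(1-\zeta)\zeta^{\hh}E(x,y)$, and take the trace over lines $2,\ldots,k$ and the auxiliary space $F$. On the left, $\MM'$ disappears by cyclicity. This leaves
\[
\Psi(y,x)=(1-\zeta)\tr_F\bigl(\zeta^{\hh}\MM_1^{-1}\Psi(x,y)\MM_1\bigr).
\]
The entries $00$ and $11$ give $[Y_i(x),Y_i(y)]=0$. With $\eta=(1-\zeta)\tr_F(\zeta^{\hh}t^{\hh})=(x-y)/(x-ty)$, the other two entries give
\begin{align*}
\Psi_{01}(y,x)&=(1-\eta)\Psi_{01}(x,y)+\eta\,\Psi_{10}(x,y),\\
\Psi_{10}(y,x)&=(1-t\eta)\Psi_{10}(x,y)+t\eta\,\Psi_{01}(x,y).
\end{align*}
After clearing denominators these are the relations~\eqref{zf}. Being polynomial, they hold for all $x$ and $y$.
\end{proof}

\begin{theorem}\label{th:zf}
The operators $X_0(z),\ldots,X_n(z)$ of any marked layer satisfy the ZF algebra.
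\end{theorem}

\begin{proof}
In the step involving the first factor between the marks $r$ and $r+1$, multiply $g_{21}$ by an indeterminate $\xi_r$. Since $g_{12}=0$, the result is still a quantum matrix. Put $\xi_0=\xi_n=1$.

In such a step the first factor cannot go from $\ket0$ to $\ket1$, and it goes from $\ket1$ to $\ket0$ exactly when $g_{21}$ is used. So its states at the marks always form a word $1^\alpha0^{n-\alpha}$, and the rescaling multiplies $X_\alpha$ by $\xi_\alpha$.

Fix $r$, and permute the steps cyclically so that the layer starts at the $r$th mark. This does not affect the traces, because different steps have commuting entries and conserve $\nn$. The operators of Lemma~\ref{le:one} are now
\[
Y_0=\sum_{\alpha<r}\xi_\alpha X_\alpha,\qquad Y_1=\sum_{\beta\ge r}\xi_\beta X_\beta .
\]
The monomials $\xi_\alpha\xi_\beta$ with $\alpha<r\le\beta$ are distinct. Their coefficients in the relations between $Y_0$ and $Y_1$ are the relations~\eqref{zf} for $(\alpha,\beta)$. Finally take $r=n$. The coefficient of $\xi_\alpha^2$ in $[Y_0(x),Y_0(y)]=0$ gives $[X_\alpha(x),X_\alpha(y)]=0$ for $\alpha<n$, while $Y_1=X_n$.
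\end{proof}

\begin{remark}
This gives a proof of~\eqref{main} that does not use MLQs. For $q=1$, give line $r$ the spectral parameter $v^{-l_r}$. By the proof of Lemma~\ref{le:R}, conjugation by $\rho$ fixes all the $R$ matrices and rotates $\sigma$ and $x$. So $\tr(D(x)C^{-1}C_\sigma)$ is invariant under rotation. Theorems~\ref{th:mp} and~\ref{th:zf} and the criterion of Section~\ref{sec:asep} show that it is stationary at $x=(1,\ldots,1)$. The normalization follows from $\sum_\sigma C_\sigma=C$.
\end{remark}

\subsection{The strange five vertex model as a quotient}
We recall the operators of~\cite[Def.~15]{KOS} in our notation. A \emph{pattern} of type $\alpha$ is an admissible coloring of a single site. It is an array $u_{r,c}\in\{0,1\}$, $1\le r\le c\le n$, such that
\[
u_{1,c}=\delta_{c,\alpha},\qquad b_r:=\sum\nolimits_cu_{r,c}\le1,\qquad u_{r,c}\,u_{r+1,c'}=0\quad(c<c').
\]
With $S^{rc}$ as in~\eqref{S}, the operators are
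\[
X^{\rm str}_\alpha(z)=\sum_{\text{patterns of type }\alpha}z^{b_1+\cdots+b_n}\bigotimes_{r<c}S^{rc}.
\]
They act on $F^{\otimes N}$, and their matrix elements are polynomials in $t$.

Define a layer on $(\C^2)^{\otimes n}$, modeled on $O_n\cdots O_1$, as follows. Append an empty factor. Then, for $c=1,\ldots,n$ in turn:
\begin{enumerate}
\item place the $c$th mark, insert an empty factor at position $2$, and apply $\LL(g_W)$ to the factors $1,2$;
\item for $r=1,\ldots,c-1$, apply $\LL(g_F^T)$ to the factors $r+1,r+2$, using the Fock space $(r,c)$;
\item apply $\LL(g_W)$ to the factors $c+1,c+2$, and remove the factor $c+1$.
\end{enumerate}
At the end, remove the first factor. This is a marked layer. Its operators $X'_\alpha(z)$ act on $W^{\otimes n}\otimes W^{\otimes n}\otimes F^{\otimes N}$. Let $p_c$, $d_{r,c}$ and $p'_c$ be the occupation numbers in (1), (2) and (3) respectively, and put
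\[
H_c=\sum_{r\le c<c'}d_{r,c'},\qquad \Gamma_{r,c}=-p_c+\sum_{r'\le r,\ c'>c}d_{r',c'},\qquad \phi=\sum_{r<c}d_{r,c}\Gamma_{r,c}.
\]

\begin{theorem}\label{th:strange}
The span of the vectors $\ket{\mathbf p,\mathbf p',\dd}$ with $p_c+p'_c=H_c$ for all $c$ is invariant under the $X'_\alpha(z)$. On it, the surjection $\Theta\ket{\mathbf p,\mathbf p',\dd}=v^{-\phi}\ket\dd$ satisfies
\[
\Theta X'_\alpha(z)=X^{\rm str}_\alpha(z)\,\Theta .
\]
\end{theorem}

\begin{proof}
Step~3 in the proof of Theorem~\ref{th:mlq} applies to a single site. It shows that the edge configurations of $X'_\alpha$ are the patterns of type $\alpha$. Fix one, and let $\Delta$ denote the change that it causes. Then
\[
\Delta d_{r,c}=u_{r+1,c}-u_{r,c},\qquad \Delta p_c=-u_{1,>c},\qquad \Delta p'_c=b_{c+1}.
\]
So $\Delta H_c=b_{c+1}-u_{1,>c}$, which proves the invariance.

The vertices in (1) and (3) contribute $v^{p_cu_{1,c}}$ and $v^{p'_cu_{c,c}}$. The vertices in (2) compare with $S^{rc}$ as in Step~4 of the same proof. Thus the pattern's matrix element in $X'_\alpha$ is $v^{\mathcal E}$ times its matrix element in $X^{\rm str}_\alpha$, where
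\[
\mathcal E=\sum_{r<c}(u_{r+1,>c}-u_{r,<c})\,d_{r,c}+\sum_c\bigl((H_c-p_c)u_{c,c}+p_cu_{1,c}\bigr).
\]
It suffices to prove $\mathcal E=\Delta\phi$. We have $\Delta\Gamma_{r,c}=u_{r+1,>c}$, and $\Delta d_{r,c}\,\Delta\Gamma_{r,c}=0$ by the definition of a pattern. Hence
\[
\Delta\phi=\sum_{r<c}u_{r+1,>c}\,d_{r,c}+\sum_{r<c}\Gamma_{r,c}\,\Delta d_{r,c}.
\]
By telescoping in $r$, the last sum equals
\[
\sum_{r'<c'}d_{r',c'}\sum_{r'\le c<c'}(u_{c,c}-u_{r',c})-\sum_cp_c(u_{c,c}-u_{1,c}).
\]
Its first part is $\sum_cH_cu_{c,c}-\sum_{r<c}u_{r,<c}\,d_{r,c}$. So $\Delta\phi=\mathcal E$.
\end{proof}

By Theorems~\ref{th:zf} and~\ref{th:strange}, the $X^{\rm str}_\alpha(z)$ satisfy the ZF algebra for $0<t<1$. By polynomiality they do so for every $t$, including $t=0$. This fact is~\cite[Thm.~28]{KOS} and goes back to~\cite{CDW}. What is added here is that these operators come from a model with the ice rule, and that their relations follow from the tetrahedron equation with no induction on $n$.

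\section{Concluding remarks}\label{sec:cr}

(i) The construction is smooth at $t=0$ in three senses. The diagonal entries in~\eqref{main} tend to those of~\cite{KMO1} (Remark~\ref{re:lim}). The block of $X_\alpha(z)$ on the vectors $\ket{\dd,\dd}$ tends to the operator of~\cite{KMO2} (Proposition~\ref{pr:block}). The quotient in Theorem~\ref{th:strange} is polynomial in $t$. The operators~\eqref{X} on their whole space have no limit in the standard basis, since $\ka$ takes negative powers of $v$ on $W$.

(ii) Proposition~\ref{pr:nogo} rules out deforming the operators of~\cite{KMO2} by changing their oscillator weights. It does not rule out a deformation on the same space $F^{\otimes N}$ that is not a vertex model on one triangle. We do not know whether such a deformation exists for all $n$.

\end{document}
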